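\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\rpw}{\rho_{\mathrm{pw}}}
\newcommand{\rmat}{\rho_{\mathrm{mat}}}
\newcommand{\resub}{\rho_{\mathrm{esub}}}
\newcommand{\rsub}{\rho_{\mathrm{sub}}}
\newcommand{\rcol}{\rho_{\mathrm{col}}}
\newcommand{\rtwo}{\rho_{\mathrm{col},2}}

\title{A Short Proof of the Connectivity Bounds\\ for Random Graph Models with Limited Dependencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the vertices of a graph draw random colors independently, and that the colors of two vertices decide whether they are adjacent. How large must the edge probabilities be to ensure that the graph is connected with positive probability? Lengler, Martinsson, Petrova, Schnider, Steiner, Weber and Welzl showed that the threshold tends to $2-\phi\approx0.38$, where $\phi$ is the golden ratio. Their proof of the upper bound is a long case analysis.

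We give a short proof. In a counterexample, every color has fewer ``absorbers'' than ``obstacles'', while for two colors with very different neighborhoods the obstacles of each are absorbers of the other. This closes a cycle of four inequalities, and the case of equality describes the counterexample precisely enough to connect it. We also prove all other bounds in the main theorem of Lengler et al., which concern two-color models and four weaker notions of independence.
\end{abstract}

\section{Introduction}

Many existence proofs proceed by showing that a random object has the required property with positive probability~\cite{AS}. When the ingredients of the object are not fully independent, the usual tool is the Lov\'asz Local Lemma~\cite{Shearer}, which works best if each ingredient interacts with few others. If the ingredients are the potential edges of a graph on $n$ vertices, however, it is natural to let each edge interact with all $2(n-2)$ edges that it touches. Lengler, Martinsson, Petrova, Schnider, Steiner, Weber and Welzl~\cite{LMP} therefore asked:
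\begin{quote}
If only edges with a common endpoint may depend on each other, which edge probabilities force a random graph to be connected with positive probability?
\end{quote}
They distinguished five readings of the hypothesis, listed here from weakest to strongest. Let $G$ be a random graph on $[n]=\{1,\dots,n\}$, and let $X_e$ be the event that $G$ contains the edge $e$.

\begin{definition}[Pairwise independence]
The events $X_e$ and $X_f$ are independent whenever $e\cap f=\varnothing$.
\end{definition}

\begin{definition}[Matching independence]
The events $X_e$, $e\in M$, are mutually independent whenever $M$ is a matching.
\end{definition}

\begin{definition}[Edge-subgraph independence]
The event $X_e$ is independent of the induced subgraph $G[W]$ whenever $e\cap W=\varnothing$.
\end{definition}

\begin{definition}[Subgraph independence]
The induced subgraphs $G[U]$ and $G[W]$ are independent whenever $U\cap W=\varnothing$.
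\end{definition}

\begin{definition}[Coloring model]
The vertices independently draw \emph{colors}, each from its own probability space, and the presence of $\{u,v\}$ is a measurable function $f_{u,v}$ of the colors of $u$ and $v$. The model has \emph{two colors} if each space has at most two elements.
\end{definition}

The central result of~\cite{LMP} is that for coloring models the threshold tends to $2-\phi$, where $\phi=(1+\sqrt5)/2$. The purpose of this paper is to give a simpler proof of that result. We include proofs of the remaining parts of their main theorem, so that nothing has to be quoted.

\subsection{Related Work and Examples}

Random geometric graphs and stochastic block models are examples of coloring models. In percolation theory, coloring models are called \emph{vertex-based measures} and subgraph independence is called \emph{$1$-independence}. Day, Falgas-Ravry and Hancock~\cite{DFH} found the exact connectivity threshold for the latter.

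A coloring model can also be viewed as an $n$-partite graph whose parts are the sets of colors. Its outcomes are then the \emph{transversals}, the subgraphs induced by one element from each part. Density conditions forcing a given subgraph in a transversal were studied by Bondy, Shen, Thomass\'e and Thomassen~\cite{BSTT} and by Nagy~\cite{Nagy}. Badakhshian, Falgas-Ravry and Sharifzadeh~\cite{BFS} considered connected transversals. They found the same lower bound as~\cite{LMP}, independently, and conjectured that it is exact. McGuigan~\cite{McG} has recently obtained asymptotic thresholds for Hamiltonian transversals and for several kinds of factors. To our knowledge, the only previous proof that the connectivity threshold tends to $2-\phi$ is the one in~\cite{LMP}.

\subsection{Detailed Results}

Let $\rpw(n)$ be the infimum of all $\gamma\in[0,1]$ such that every pairwise independent random graph on $[n]$ with all edge probabilities at least $\gamma$ is connected with positive probability. Define $\rmat$, $\resub$, $\rsub$, $\rcol$ and $\rtwo$ in the same way for the other four conditions and for two colors. Put
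\[
\tau_n=\tfrac12\Bigl(1-\tan^2\frac{\pi}{2n}\Bigr).
\]

\begin{theorem}\label{thm:main}
The following hold for $n\ge2$.
\begin{description}
\item[Pairwise independence:] $\rpw(n)\le 1-\frac2n$, and $\rpw(n)\ge 1-\frac2n-\frac{4}{n(n-2)}$ if $n\ge4$.
\item[Matching independence:] $\tau_n\le\rmat(n)\le1-\frac2n$, and $\rmat(n)\ge\frac12$ if $8\mid n$.
\item[Edge-subgraph independence:] $\resub(n)=\tau_n$.
\item[Subgraph independence:] $\rsub(n)=\tau_n$.
\item[Coloring model:] $\frac14\le\rcol(n)\le\frac12$ if $n\ge3$, and $\lim_{n\to\infty}\rcol(n)=2-\phi$.
\item[Coloring model, two colors:] $\rtwo(n)=\frac14$ if $n\ge3$.
\end{description}
\end{theorem}

This contains the main theorem of~\cite{LMP}, in which the value of $\rsub$ is taken from~\cite{DFH}. The May 2023 arXiv version of~\cite{LMP}, to which all our comparisons refer, has $\tau_n\le\resub(n)\le3/4$. The exact value is a by-product of our treatment of $\rsub$, and we claim no priority for it.

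\subsection{Open Questions}

Our proof gives $\rcol(n)\le2-\phi+O(\sqrt{\log n/n})$. It does not decide whether $\rcol(n)\le2-\phi$ for every $n$, as conjectured in~\cite{BFS}. It also leaves the gap between $1/2$ and $1$ for matching independence untouched.

\subsection{Proof Techniques}

The difficult statement is $\limsup\rcol(n)\le2-\phi$. The proof in~\cite{LMP} fixes a typical coloring by Azuma's inequality and makes two successive extremal choices. It then recolors vertices according to a case distinction in six lemmas, supported by several estimates of neighborhood sizes.

We keep several of its ideas: starting from a color of maximum degree, applying Markov's inequality with the identities of the golden ratio, absorbing the ``obligate'' vertices that cannot be attached directly, and observing that a pair of density above $q^2$ has a side on which more than a $q$-fraction of the colors have a neighbor. The greedy absorption step also appears as ``star absorption'' in~\cite{BFS}.

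The simplification has two sources. First, Lemma~\ref{lem:core} reduces the task to finding a small connected dominating set in an auxiliary graph, so that no recoloring has to be tracked afterwards. Second, the cycle of inequalities in Lemma~\ref{lem:far} replaces the case distinction. One extremal choice suffices, and the quantile estimates all come from Lemma~\ref{lem:markov}.

The other parts of Theorem~\ref{thm:main} are easier. Lemmas~\ref{lem:mat}, \ref{lem:two} and~\ref{lem:collower} and the upper bound in Lemma~\ref{lem:pw} are condensed from~\cite{LMP}. The lower bound in Lemma~\ref{lem:pw} simplifies a construction from there. The construction in Lemma~\ref{lem:sub} is from~\cite{DFH}, in the form given in~\cite{LMP}. The proof of Lemma~\ref{lem:esub} is in the spirit of the local-lemma-type recursions in~\cite{DFH}.

\subsection{Paper Overview}

Section~\ref{sec:prelim} contains three elementary facts, and Section~\ref{sec:bounds} proves Theorem~\ref{thm:main}. The new proof of the limit is in Section~\ref{sec:general} and depends only on Section~\ref{sec:prelim}.

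\section{Preliminaries}\label{sec:prelim}

Each independence condition implies those listed before it. In a coloring model, disjoint vertex sets use independent colors. Edge-subgraph independence gives matching independence by removing one edge of the matching at a time. The other implications are special cases of the definitions. Hence
\begin{equation}\label{eq:chain}
\rtwo(n)\le\rcol(n)\le\rsub(n)\le\resub(n)\le\rmat(n)\le\rpw(n).
\end{equation}

Throughout, $p=2-\phi$ and $q=\phi-1$. These numbers satisfy
\[
p+q=1,\qquad q^2=p,\qquad 1+q=1/q,\qquad pq=1-2p<p.
\]

\begin{lemma}\label{lem:markov}
Let $f$ be a real function on a finite set, with $f\le M$ and with average greater than~$p$. Then
\begin{enumerate}
\item[(a)] $f>1-M/q$ on more than a $q$-fraction of the set;
\item[(b)] $f>q(1-M)$ on more than a $p$-fraction of the set.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $M>p$, both thresholds are less than $p$, and so less than $M$. If (a) fails, the average is at most $p(1-M/q)+qM=p$. If (b) fails, it is at most $q\cdot q(1-M)+pM=p$.
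\end{proof}

The \emph{density} between two parts of a multipartite graph is the fraction of the pairs between them that are edges.

\begin{lemma}\label{lem:finite}
Suppose that a coloring model on $[n]$ has all edge probabilities greater than $\gamma$ and is almost surely disconnected. Then there is a finite $n$-partite graph with parts of equal size, all densities greater than $\gamma$, and no connected transversal.
\end{lemma}
\begin{proof}
Let the part of a vertex $v$ consist of $m$ independent samples of its color, and join samples according to the functions $f_{u,v}$. Every transversal is distributed as the model, so almost surely none is connected. Each density is an average of $m^2$ indicators, each of which is correlated with fewer than $2m$ of them. Its variance is thus at most $2/m$. By Chebyshev's inequality, all densities exceed $\gamma$ with positive probability when $m$ is large.
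\end{proof}

\section{\texorpdfstring{Bounds on $\rho$}{Bounds on Rho}}\label{sec:bounds}

For $S\subseteq[n]$, let $G_S$ be the union of a clique on $S$ and a clique on $[n]\setminus S$. This graph is connected only if $S=\varnothing$ or $S=[n]$.

\subsection{Pairwise Independence}

\begin{lemma}\label{lem:pw}
We have $\rpw(n)\le1-\frac2n$ for $n\ge2$, and $\rpw(n)\ge\frac{n-4}{n-2}=1-\frac2n-\frac4{n(n-2)}$ for $n\ge4$.
\end{lemma}
\begin{proof}
A disconnected graph has at most $\binom{n-1}2=(1-\frac2n)\binom n2$ edges, so the upper bound follows by linearity of expectation.

For the lower bound, let $s=n(n-4)/(n-2)^2\in[0,1]$. With probability $s$ output $G_{\{v\}}$ for a uniformly random $v$, and otherwise output the empty graph. An edge is present with probability $s\frac{n-2}{n}=\frac{n-4}{n-2}$. Two disjoint edges are both present with probability $s\frac{n-4}{n}=(\frac{n-4}{n-2})^2$.
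\end{proof}

\subsection{Matching Independence}

\begin{lemma}\label{lem:mat}
If $8\mid n$, then $\rmat(n)\ge\frac12$.
\end{lemma}
\begin{proof}
Give each $S\subseteq[n]$ the weight $2^{-n}(1-\operatorname{Re}\iu^{|S|})\ge0$. The sets $\varnothing$ and $[n]$ have weight zero, and the total weight is $1-2^{-n}\operatorname{Re}(1+\iu)^n=1-2^{-n/2}$. Choose $S$ according to these weights and output $G_S$; with the remaining probability, output the empty graph. A matching with $k\ge1$ edges lies in $G_S$ exactly when $S$ splits none of its edges. It is therefore present with probability
\[
2^{-n}\Bigl(2^{n-k}-\operatorname{Re}\bigl[(1+\iu^2)^k(1+\iu)^{n-2k}\bigr]\Bigr)=2^{-k}.\qedhere
\]
\end{proof}

\subsection{Edge-Subgraph Independence}

\begin{lemma}\label{lem:esub}
For $n\ge2$ we have $\resub(n)\le\tau_n$.
\end{lemma}
\begin{proof}
Let $0<\theta<\frac\pi{2n}$, and suppose that all edge probabilities are at least $\gamma=\frac12(1-\tan^2\theta)$. Delete edges by independent coin flips so that each has probability exactly $\gamma$, and then permute the vertices uniformly at random. Each $X_e$ still has probability $\gamma$ given any induced subgraph disjoint from $e$, and disconnected graphs stay disconnected. So we may assume that the distribution is invariant under permutations and has edge probability~$\gamma$.

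Let $L_k$ be the event that each of the vertices $2,\dots,k$ has a smaller neighbor, and let $\ell_k=\Pr[L_k]$. Since $L_n$ implies connectivity, it suffices to show that $\ell_n>0$.

Let $2\le k<n$. On the event $L_k\setminus L_{k+1}$, the vertex $k$ has a neighbor in $[k-1]$ and the vertex $k+1$ does not. Exchanging these two vertices therefore gives a disjoint event of the same probability. Both events imply that $L_{k-1}$ holds and that $\{k,k+1\}$ is absent, which has probability $(1-\gamma)\ell_{k-1}$. Thus
\[
\ell_{k+1}\ge\ell_k-\frac{1-\gamma}{2}\,\ell_{k-1}=\ell_k-\frac{\ell_{k-1}}{4\cos^2\theta}.
\]
As $\ell_1=1$ and $\ell_2=\gamma$, this also holds for $k=1$ if we set $\ell_0=2$.

The numbers $a_k=(2\cos\theta)^k\ell_k$ satisfy $a_{k+1}\ge2a_k\cos\theta-a_{k-1}$. The numbers $c_k=\cos k\theta$ satisfy the same relation with equality and are positive for $0\le k\le n$. Hence
\[
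a_{k+1}c_k-a_kc_{k+1}\ge a_kc_{k-1}-a_{k-1}c_k\ge\dots\ge a_1c_0-a_0c_1=0.
\]
So $a_k/c_k$ is non-decreasing, and $a_n\ge2c_n>0$. Letting $\theta\to\frac{\pi}{2n}$ proves the lemma.
\end{proof}

\subsection{Subgraph Independence}

\begin{lemma}\label{lem:sub}
For $n\ge2$ we have $\rsub(n)\ge\tau_n$.
\end{lemma}
\begin{proof}
Let $z=\frac12(1+\iu\tan\frac\pi{2n})$, and give $S\subseteq[n]$ the complex weight $z^{|S|}\bar z^{\,n-|S|}$. These weights sum to $(z+\bar z)^n=1$. The graph $G_S$ arises from $S$ and from its complement, so it receives the total weight
\[
2|z|^n\cos\frac{(2|S|-n)\pi}{2n}.
\]
This is non-negative, and it vanishes for $S=\varnothing$ and $S=[n]$. We thus have a probability distribution on disconnected graphs. The weights form a product over the vertices, with total mass $1$ at each vertex, so the probabilities of events on disjoint vertex sets multiply. Each edge has probability $z^2+\bar z^2=\tau_n$.
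\end{proof}

\subsection{Coloring Models}

\subsubsection{Two Colors}

\begin{lemma}\label{lem:two}
For $n\ge3$ we have $\rtwo(n)=\frac14$.
\end{lemma}
\begin{proof}
Split $[n]$ into non-empty sets $U_j$, $j\in\mathbb Z/3\mathbb Z$, and color each vertex red or blue with equal probability. Join each red vertex of $U_j$ to the other red vertices of $U_j$ and to the blue vertices of $U_{j+1}$. Every edge has probability $1/4$. Every component consists, for some $j$, of red vertices of $U_j$ and blue vertices of $U_{j+1}$, so it misses $U_{j+2}$.

Conversely, let all edge probabilities exceed $1/4$, and discard colors of probability zero. We find a connected outcome by induction on $n$, the case $n=1$ being trivial. Suppose there are vertices $v\ne w$ such that every color of $w$ forms an edge with some color of $v$. Then we connect the vertices other than $v$ by induction and attach $v$ to $w$.

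Otherwise, every edge arises from exactly one pair of colors. Take a color $c$ whose probability $s$ is largest among all colors of all vertices, and let $v$ be its vertex. An edge arising from the other color of $v$ would have probability at most $(1-s)s\le1/4$. So all edges at $v$ arise from $c$, and some outcome contains a spanning star.
\end{proof}

\subsubsection{General Coloring Models}\label{sec:general}

\begin{lemma}\label{lem:collower}
For $n\ge3$ we have $\rcol(n)\ge\frac{n-2}{n-1}\,p$.
\end{lemma}
\begin{proof}
Let each vertex of $[n-1]$ be red with probability $q$ and blue otherwise, and let the vertex $n$ choose $j\in[n-1]$ uniformly. Join the red vertices to each other, and join $n$ to the blue vertices other than $j$. The edge probabilities are $q^2=p$ and $\frac{n-2}{n-1}p$. No path joins $n$ to a red vertex, and if no vertex is red then $j$ is isolated.
\end{proof}

We now prove the matching upper bound.

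\begin{theorem}\label{thm:upper}
Let $0<\eps<1/5$, $n\ge2$ and $t=\lceil\eps^{-1}\ln n\rceil$. If $\eps n>t+1+\ln n$, then $\rcol(n)\le p+3\eps$.
\end{theorem}

The hypotheses imply $t\ge2$, $n>2t$ and $(1-\eps)^tn<1$. Suppose that the theorem fails. By Lemma~\ref{lem:finite}, there is an $n$-partite graph $H$ with parts of equal size, all densities greater than $p+3\eps$, and no connected transversal. We call the vertices of $H$ \emph{colors}. We write $V(x)$ for the part containing a color $x$, and $N(x)$ for its neighborhood.

Let $\mu$ be the uniform probability measure on all colors, and call $d(x)=\mu(N(x))$ the \emph{degree} of~$x$. The average degree in each part exceeds $(1-\frac1n)(p+3\eps)>p+2\eps$. In particular, each part contains a \emph{heavy} color, meaning one of degree greater than $p+2\eps$.

Two colors $x,y$ in different parts are \emph{linked} if they are adjacent or $\mu(N(x)\cap N(y))\ge\eps$.

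\begin{observation}\label{obs:three}
Take three colors in distinct parts. If two are heavy and the third has degree greater than $1-2p$ (for instance, if it is heavy too), then two of the three are linked.
\end{observation}
\begin{proof}
The degrees sum to more than $1+4\eps$. If no two of the colors were linked, inclusion--exclusion would bound this sum by $1+3\eps$.
\end{proof}

A \emph{core} is a non-empty set $K$ of at most $t+1$ colors from distinct parts such that the links within $K$ form a connected graph, and every part disjoint from $K$ contains a color linked to a member of~$K$.

\begin{lemma}\label{lem:core}
There is no core.
\end{lemma}
\begin{proof}
Let $K$ be a core, and call the parts disjoint from $K$ \emph{free}. In each free part, select a \emph{reserve color} together with a link from it to $K$. Also select a spanning tree of links on $K$. This makes $n-1$ selected links, each with an end in $K$.

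Now draw a uniformly random color from each free part, independently. Consider a selected link $xy$ that is not an edge, and let $w_V$ be the fraction of the part $V$ that lies in $N(x)\cap N(y)$. The sum of $w_V$ over the free parts is at least $\eps n-(t+1)>\ln n$. So the probability that no common neighbor of $x$ and $y$ is drawn is $\prod_{V\text{ free}}(1-w_V)<1/n$. Hence there is a draw in which every selected link is an edge or has a drawn common neighbor.

Keep the drawn colors that are adjacent to $K$, and use the reserve colors in the other free parts. All the common neighbors just mentioned are kept. Together with $K$, these colors therefore form a connected transversal, a contradiction.
\end{proof}

Let $y$ be a color. A part other than $V(y)$ is an \emph{obstacle} of $y$ if none of its colors is linked to $y$. It is an \emph{absorber} of $y$ if at least a $q$-fraction of its colors are linked to $y$. We write $O(y)$ and $A(y)$ for the sets of obstacles and absorbers.

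\begin{lemma}\label{lem:absorb}
Every color $y$ satisfies $|A(y)|<\min\{|O(y)|,t\}$.
\end{lemma}
\begin{proof}
Let $U\in A(y)$ and $\varnothing\ne Z\subseteq O(y)$. For each $V\in Z$, more than a $(p+3\eps)$-fraction of $U$ has a neighbor in $V$. Since $p+q=1$, more than an $\eps$-fraction of $U$ is both linked to $y$ and has a neighbor in $V$. By averaging, some color of $U$ is linked to $y$ and has neighbors in more than $\eps|Z|$ of the parts in $Z$.

Start with $Z=O(y)$ and choose such a color from one absorber after another, each time removing from $Z$ the parts in which it has a neighbor. Every step removes at least one part and at least an $\eps$-fraction of $Z$. So $Z$ is empty after at most $\min\{|O(y)|,t\}$ steps. If there were that many absorbers, the chosen colors together with $y$ would form a core.
\end{proof}

Fix a color $x$ of maximum degree $\alpha$; it is heavy. Put
\[
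\calR=A(x)\cup\{V(x)\}\qquad\text{and}\qquad\calB=O(x).
\]
These are disjoint sets of parts. By Lemma~\ref{lem:absorb}, $|\calR|\le t$ and $\calB\ne\varnothing$. Call a color $y$ \emph{far} if $\mu(N(y)\setminus N(x))\ge q\alpha$. The next lemma is the key step.

\begin{lemma}\label{lem:far}
If $y$ is far, then $V(y)\in\calB$, $O(y)=\calR$ and $|\calR|=|\calB|$.
\end{lemma}
\begin{proof}
We have $\mu(N(x)\cup N(y))\ge(1+q)\alpha=\alpha/q$. Let $V$ be a part containing neither $x$ nor~$y$. By Lemma~\ref{lem:markov}(a), with $f=d-2\eps$ and $M=\alpha$, more than a $q$-fraction of the colors of $V$ have degree greater than $1-\alpha/q+2\eps$. The neighborhood of such a color meets $N(x)\cup N(y)$ in measure greater than $2\eps$, so the color is linked to $x$ or to $y$. Thus, if $V$ is an obstacle of one of $x$ and $y$, it is an absorber of the other:
\[
O(y)\subseteq A(x)\cup\{V(x)\},\qquad O(x)\subseteq A(y)\cup\{V(y)\}.
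\]
Together with Lemma~\ref{lem:absorb}, this gives
\[
|O(y)|\le|A(x)|+1\le|O(x)|\le|A(y)|+1\le|O(y)|.
\]
Equality holds throughout, so both inclusions are equalities. All three claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We construct a core, contradicting Lemma~\ref{lem:core}.

\medskip\noindent\emph{Far colors.}
Let $f(y)=\mu(N(y)\setminus N(x))$, so that $f\le1-\alpha$. If $y\notin V(x)$ is not linked to $x$, then $f(y)>d(y)-\eps$. Hence $f$ has average greater than $p$ on each part in $\calB$, and in particular $\alpha<q$. Using Lemma~\ref{lem:markov}(b) with $M=1-\alpha$ for the first statement, and $q\alpha<p$ for the second, we obtain:
\begin{enumerate}
\item[(i)] more than a $p$-fraction of each part in $\calB$ is far;
\item[(ii)] every heavy color outside $V(x)$ that is not linked to $x$ is far.
\end{enumerate}
Far colors therefore exist. By Lemma~\ref{lem:far}, we may write $\calR=\{R_1,\dots,R_k\}$ and $\calB=\{B_1,\dots,B_k\}$ with $1\le k\le t$.

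\medskip\noindent\emph{The parts in $\calR$ and $\calB$.}
By Lemma~\ref{lem:far}, no far color has a neighbor in $R_i$. So by (i), less than a $q$-fraction of $B_i$ has a neighbor in $R_i$. The density between these parts exceeds $q^2$, so more than a $q$-fraction of $R_i$ has a neighbor in $B_i$. By Lemma~\ref{lem:markov}(b) with $M=q$, more than a $p$-fraction of $R_i$ has degree greater than $qp=1-2p$. Since $p+q=1$, we can choose $x_i\in R_i$ that has a neighbor in $B_i$ and satisfies $d(x_i)>1-2p$.

\medskip\noindent\emph{The other parts.}
Fix a heavy color $y\in B_1$. It is far by (ii), so $O(y)=\calR$. In particular, none of $x,x_1,\dots,x_k$ is linked to $y$. Call the parts outside $\calR\cup\calB$ \emph{neutral}. There is at least one, since $n>2t$.

Let $z$ be any heavy color in a neutral part. It is not far by Lemma~\ref{lem:far}, so it is linked to $x$ by~(ii). If it were also linked to $y$, then $\{x,z,y\}$ would be a core, because by Observation~\ref{obs:three} the heavy colors of all other parts are linked to $x$ or to $y$. So no heavy color in a neutral part is linked to $y$.

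\medskip\noindent\emph{The core.}
Fix one heavy color $z$ in a neutral part. Let $w$ be one of $x_1,\dots,x_k$, or a heavy color in another neutral part. Neither $z$ nor $w$ is linked to $y$, so Observation~\ref{obs:three} shows that $w$ is linked to~$z$. Moreover, each $B_i$ contains a neighbor of $x_i$. Hence $\{z,x_1,\dots,x_k\}$ is a core.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For large $n$, Theorem~\ref{thm:upper} applies with $\eps=2\sqrt{\ln n/n}$. Together with Lemma~\ref{lem:collower}, it gives $\rcol(n)\to p=2-\phi$. Lemmas~\ref{lem:esub} and~\ref{lem:sub} and the chain~\eqref{eq:chain} give $\rsub(n)=\resub(n)=\tau_n<\frac12$. All remaining statements follow from this, from~\eqref{eq:chain}, and from Lemmas~\ref{lem:pw}, \ref{lem:mat} and~\ref{lem:two}.
\end{proof}

\end{document}
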